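# Acyclic solos and differential interaction nets: a short proof by counting paths

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ehrhard and Laurent defined a fragment of the solos calculus that contains the finitary π-calculus, is stable under reduction, and is bisimilar to its translation into differential interaction nets. We give a short, self-contained proof for the same calculus, translation and bisimulation. The main observation is that, after a communication, the directed paths of the net are the non-backtracking walks in the graph of identified names. In a forest such walks are unique. The same argument gives a coarser bisimulation for all closed solos terms, with no acyclicity assumption.

## 1. Introduction

### Known results

Laneve and Victor [9] encoded the π-calculus in the solos calculus, a calculus without prefixes. Ehrhard and Laurent interpreted the finitary π-calculus in differential interaction nets [3], first directly [2] and then through solos [1]. The main results of [1] form the following theorem. All its terms are defined in Section 2. We say *AC-term* for what [1] calls an acyclic solos term.

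**Theorem A (Ehrhard–Laurent).**

1. The translation $[P]$ of every finitary monadic π-term $P$ is an AC-term.
2. Every reduct of an AC-term is an AC-term, and the diagram of an AC-term is acyclic.
3. The relation $\mathcal R$, which relates a diagram to the nets deterministically equivalent to one of its translations, is a strong bisimulation between acyclic diagrams and nets.

To my knowledge, [1] contains the only published proof. Mazza [10] analyses the limits of this notion of encoding, and Laird [7] develops related denotational models. We keep the transition systems of [1] unchanged.

### What is new

We prove all of Theorem A from four lemmas and one proposition, using no lemma of [1] or [2].

- **Part 3.** The proof in [1] uses confluence on formal sums and an intermediate calculus of diagrams with identifications. It also uses aggregation and forwarding lemmas for communication areas, each worked out in a special case, and an eleven-case "diving" lemma. We replace all of this by one invariant, the number of paths between two ports. A single analysis gives both directions of the bisimulation.
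- **Part 2.** The proof in [1] treats subject reduction, preservation of the AC conditions (through three lemmas on residues) and acyclicity of redexes separately. Here all three come from one lemma, based on observation (∗) below.
- **A by-product.** Theorem B removes the acyclicity assumption for closed terms. The conclusion of [1] suggests such an extension and leaves it open.

Several ingredients are borrowed. The reading of unification as substitution, and the tree shape of $[P]$ behind Lemma 2, come from [1]. Commutation of disjoint redexes is Lafont's [6]. Path counting is the classical matrix semantics of bialgebras [4, 11]. Hamdaoui [5] used this semantics to describe normal forms of structural nets modulo associativity, commutativity and unit laws. Those laws are not available here, and Lemma 4 proves the version we need.

## 2. Definitions

The calculi and translations are those of [1]. We describe them in words rather than pictures.

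### Solos

A *solo* is an input $u\,x_1x_2x_3$ or an output $\bar u\,x_1x_2x_3$. It has *subject* $u$ and *objects* $x_1,x_2,x_3$. Terms are built from solos and $0$ by parallel composition and the binder $(x)$.

Up to structural congruence, a term is a finite multiset of solos whose names are marked free or bound, taken up to renaming of bound names. This is its *solo diagram* [8], and we identify the two. Solos carry distinct labels.

A *dual pair* is an input $u\,x_1x_2x_3$ and an output $\bar u\,y_1y_2y_3$ with the same subject. Its *identification graph* is the multigraph whose vertices are the names and whose three edges join $x_k$ to $y_k$.

The pair is a *redex* if no component of this graph contains two free names. The *reduct* is then obtained by deleting the pair and replacing each name by a representative of its component, the free one if there is one. We write $G\xrightarrow{l\bar m}H$, where $l$ labels the input and $m$ the output.

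A redex is *acyclic* if its identification graph is a forest. In particular, loops and parallel edges are excluded. A diagram $G$ is *acyclic* if, in every diagram reachable from $G$ (including $G$), every dual pair is an acyclic redex.

A *typing* gives each name a type $V$ or $W$, subject to the following table. The table also marks each object occurrence R (received) or S (sent).

| subject type | object types | marks in an input | marks in an output |
|---|---|---|---|
| $V$ | $W\,W\,V$ | R S S | S R R |
| $W$ | $W\,V\,V$ | R S R | S R S |

For solos $e,f$, write $e\lhd f$ if $e$ receives the subject of $f$. Let $\lhd^*$ be the reflexive transitive closure. An *AC-term* is a typed term such that:

- **AC1.** Each name has at most one R-occurrence.
- **AC2.** No solo receives the subject of a dual pair.
- **AC3.** If $e$ receives an object of $f$, then $e\lhd^* f$.
- **AC4.** No output both sends and receives the same name.
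- **AC5.** Every received name is bound.

The translation of π-terms is as follows. All bound names are chosen distinct from each other and from the free names. The marks shown come from giving type $V$ to $v,v',y$ and type $W$ to all other names.

$$
\begin{aligned}
C_v&=(z)\;v\,z^Rz^Sv^S\\
[u(x).P]_v&=(w)(y)\big(\bar v\,u^Sw^Ry^R\mid C_y\mid (x)(v')(w\,x^Rv^Sv'^R\mid[P]_{v'})\big)\\
[\bar u\langle x\rangle.P]_v&=(w)(y)\big(\bar v\,u^Sw^Ry^R\mid C_y\mid (v')(\bar w\,x^Sv'^Rv^S\mid[P]_{v'})\big)\\
[0]_v&=0,\qquad [P\mid Q]_v=[P]_v\mid[Q]_v,\qquad[\nu x.P]_v=(x)[P]_v\\
[P]&=(v)([P]_v\mid C_v).
\end{aligned}
$$

### Nets

A *net* (a simple net in [1]) consists of finitely many cells and free ports, with all ports joined in pairs by wires. Each cell has one principal port; its other ports are auxiliary. There are three families of cells:

- the multiplicative cells par and tensor (binary), and $\bot$ and $1$ (nullary);
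- dereliction and codereliction (unary), each carrying either a label that occurs only once or the dummy label $\tau$;
- four *structural* cells, described next.

Wires are typed by $\iota$, $?\iota$ and their duals. We orient the exponential wires in the direction of the type $?\iota$. Then:

- a contraction, here called a *merge*, has two incoming wires and an outgoing principal wire;
- a cocontraction, here called a *split*, has an incoming principal wire and two outgoing wires;
- a *weakening* has only an outgoing wire, and a *coweakening* only an incoming wire.

The principal wire of a dereliction is outgoing, and that of a codereliction is incoming.

A *redex* is two cells joined by their principal ports. Typing allows only the following redexes. Each has zero, one or two *outcomes*.

- **(M)** Two multiplicative cells have one outcome. If the cells are dual, they vanish and their corresponding auxiliary wires are joined. The outcome in the other cases is irrelevant here.
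- **(C)** *Communication.* A dereliction and a codereliction vanish, and their auxiliary wires are joined.
- **(B)** A merge feeding a split becomes two splits feeding two merges, with one wire from each split to each merge.
- **(E)** *Erasure.* A weakening feeding a split becomes two weakenings. A merge feeding a coweakening becomes two coweakenings. A weakening feeding a coweakening vanishes with it.
- **(N)** *Choice.* A dereliction feeding a split has two outcomes: the split vanishes, the dereliction takes one branch, and a weakening takes the other. The rule for a codereliction and a merge is dual. A dereliction facing a coweakening, or a codereliction facing a weakening, has no outcome.

A *step* replaces a redex by one of its outcomes. In [1] a redex reduces to the formal sum of its outcomes, and sums reduce summand by summand. So the summands of the reducts of $s$ are exactly the nets reachable from $s$ by steps.

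The *deterministic* steps are (M), (B), (E), and (C) between two $\tau$-cells. They generate the *deterministic equivalence* $\sim$.

For labels $l,m\neq\tau$, a *transition* $s\xrightarrow{l\bar m}t$ is a sequence of deterministic steps and of choices by the cells $l$ and $m$, followed by the communication of the codereliction $l$ with the dereliction $m$.

### From diagrams to nets

A *circuit* for a diagram $G$ is a net of structural cells with two free ports for each name occurrence $p$ of $G$: an *entry* $p^+$ and an *exit* $p^-$. There are four occurrences per solo.

A *split tree* is a wire, a coweakening, or a split feeding two split trees. *Merge trees* are dual. A circuit is *standard* if it consists of:

- a split tree at each entry and a merge tree at each exit;
- one wire from the tree of $p^+$ to the tree of $q^-$ for each ordered pair $(p,q)$ of distinct occurrences of the same name.

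The part belonging to one name is called a communication area in [1].

An *input prefix* is a fixed tree of cells, with all principal ports pointing towards the root. Its root is a labelled codereliction, and its other cells are multiplicative or labelled $\tau$. For each of the three objects it has one incoming and one outgoing leaf. An *output prefix* is the dual tree, so its root is a dereliction.

Concretely, the codereliction sits on a chain of six pars ended by $\bot$. For each object, one par carries a leaf, and another carries a $\tau$-dereliction on the tensor of a leaf and $1$. When the roots of an input and an output prefix communicate, the two dual trees cancel level by level through deterministic steps. This leaves a wire between each pair of corresponding leaves.

Given a circuit $K$ for $G$, form the net $N(G,K)$ by attaching to $K$ a prefix for each solo, carrying that solo's label:

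- the two leaves for an object occurrence $p$ are attached to $p^-$ and $p^+$;
- for the subject occurrence $p$ of an input, the root is attached to $p^-$ and a weakening to $p^+$;
- for the subject occurrence $p$ of an output, the root is attached to $p^+$ and a coweakening to $p^-$.

We call these added weakenings and coweakenings *caps*.

The *translations* of $G$ are the nets $N(G,K)$ with $K$ standard. We put $G\mathrel{\mathcal R}s$ if $s\sim s_0$ for some translation $s_0$ of $G$. A relation is a *strong bisimulation* if, for each related pair, every transition of either member is matched by a transition of the other with the same label, and the results are again related.

## 3. Terms

**Lemma 1.** *Every dual pair of an AC-term is an acyclic redex, and its reduct is an AC-term.*

*Proof.* Let $i$ be the input and $o$ the output. By AC2, neither has a $\lhd$-predecessor. So AC3 gives:

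> (∗) An object of $i$ can be received only by $i$, and an object of $o$ only by $o$.

Give rank 2 to the names received by $o$, rank 1 to those received by $i$, and rank 0 to all others. The marks of $i$ and $o$ are opposite, so we may direct each edge of the identification graph from its R end to its S end. By AC1, a name of positive rank has exactly one outgoing edge. A name of rank 0 has none.

Every edge lowers the rank. An edge from rank 2 ends at an object of $i$, which $o$ does not receive, by (∗). An edge from rank 1 ends at a name sent by $o$, which no solo receives, by (∗) and AC4.

The graph is therefore a forest: there are no loops, and a vertex of maximal rank on a cycle would have two outgoing edges. Each tree has a single name of rank 0, its root, and its other names are bound by AC5. So the pair is an acyclic redex, and the reduct is obtained by the substitution $\sigma$ that sends each name to its root. Edges join names of the same type, so $\sigma$ preserves the typing and the marks.

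Let $x$ be received by a solo other than $i$ and $o$. By (∗), $x$ is an isolated vertex, so $\sigma$ neither removes nor creates an occurrence of $x$. Thus the surviving solos receive the same names as before, and these names occur in them at the same places as before.

Conditions AC1, AC2, AC4 and AC5 concern only occurrences of received names, so they still hold. For the same reason, the hypothesis of AC3 and the relation $\lhd$ are unchanged between survivors. A $\lhd$-chain between survivors cannot pass through $i$ or $o$, which have no predecessor. Hence AC3 holds too. ∎

Part 2 of Theorem A follows by induction on the length of a reduction.

**Lemma 2.** *$[P]$ is an AC-term.*

*Proof.* The displayed clauses give the typing and show AC4. Each R-occurrence has a binder of its own, placed immediately before its solo. This gives AC1 and AC5.

The only received names used as subjects are the names $w$, $y$ and $v'$. Each $w$ and each $y$ is the subject of a single solo, and each $v'$ is the subject of outputs only. This gives AC2.

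In each prefix clause, the first solo is a $\lhd$-predecessor of the solos with subjects $y$ and $w$. The solo with subject $w$ is in turn a $\lhd$-predecessor of all solos with subject $v'$. By induction on $P$, every solo of $[P]_v$ is therefore $\lhd^*$-reachable from one with subject $v$. It follows that a solo which receives a name $\lhd^*$-reaches every solo in the scope of that name. This gives AC3. ∎

This proves part 1.

## 4. Nets

Each cell has one principal port. Hence distinct redexes are disjoint, and they can be fired in either order with the same result.

**Lemma 3.** *Suppose $s\xrightarrow{l\bar m}t$.*

*(a) If $s'\sim s$, then $s'\xrightarrow{l\bar m}t'$ for some $t'\sim t$.*

*(b) There is a transition $s\xrightarrow{l\bar m}t'$ that uses no erasure, with $t'\sim t$.*

*Proof.* (a) It suffices to treat one deterministic step. If it goes from $s'$ to $s$, put it in front of the transition.

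Otherwise it fires a redex $r$ of $s$. Along the transition, $r$ persists until it is fired. If it is fired, move that step to the front; this gives $s'\xrightarrow{l\bar m}t$, since $r$ has only one outcome. If it is never fired, fire it in every net of the sequence; this gives $s'\xrightarrow{l\bar m}t'$ with $t'$ one deterministic step from $t$.

(b) Every wire made by an erasure has a weakening or coweakening at one end. The only steps that consume such a cell are erasures. So if an erasure is immediately followed by a step of another kind, the redex of that step was already present, and the two steps can be swapped. Move all erasures past the final communication and drop them. ∎

Paths and cycles in a circuit are directed, and a closed wire counts as a cycle. Call a circuit for $G$ *exact* if it has no cycle and

$$
\#\{\text{paths from }p^+\text{ to }q^-\}=
\begin{cases}1&\text{if }p,q\text{ are distinct occurrences of the same name,}\\0&\text{otherwise.}\end{cases}
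$$

Standard circuits are exact.

**Lemma 4.** *Steps (B) and (E) preserve the absence of cycles and the number of paths from each entry to each exit. Every exact circuit reduces by such steps to a standard one.*

*Proof.* The two sides of each rule have no cycle and have the same number of paths between corresponding ports. This gives the first assertion.

For termination, consider the finitely many maximal paths of a circuit without cycles. Read each as a decimal numeral, writing 2 for a merge and 1 for any other cell, and add up these numbers. Every redex lies on a maximal path. On the paths through the redex, (B) changes a factor 21 into 12, and (E) deletes a digit or the whole path. The other paths are unchanged. So the sum strictly decreases.

Now take an exact circuit with no redex. No merge or weakening feeds a split or coweakening. Going backwards from a split or coweakening, we therefore meet only splits and, as there is no cycle, arrive at an entry. So these cells form one split tree at each entry. Dually, the other cells form one merge tree at each exit. The wires from the tree of $p^+$ to the tree of $q^-$ correspond to the paths from $p^+$ to $q^-$. Exactness now says that the circuit is standard. ∎

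**Proposition 5.** *Let $s=N(G,K)$ be a translation of an arbitrary diagram $G$.*

*(a) The net $s$ has an $l\bar m$-transition if and only if $l$ and $m$ label the input and the output of a dual pair.*

*(b) If this pair is an acyclic redex with reduct $H$, and $s\xrightarrow{l\bar m}t$, then $H\mathrel{\mathcal R}t$.*

*Proof.* Steps create no labels and do not change the kind of a labelled cell. So we may assume that $l$ labels an input and $m$ an output. We also write $l$ and $m$ for their subject occurrences. The dereliction $m$ is then at the entry $m^+$, and the codereliction $l$ is at the exit $l^-$.

*A dual pair gives a transition.* If the pair is dual, $K$ has a path from $m^+$ to $l^-$, made of splits followed by merges. Let $m$ choose this path at each split, and let $l$ choose it at each merge. They meet and communicate.

*The shape of every transition.* Consider any transition $s\xrightarrow{l\bar m}t$. By Lemma 3(b), after replacing $t$ by an equivalent net, we may assume that it uses no erasure.

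In a net $N(G,K')$, a cap can take part only in an erasure, and a non-root cell of a prefix belongs to no redex. So the only steps available before the final communication are (B) inside the circuit and choices by $l$ or $m$. These steps give another net of the form $N(G,K')$.

A choice by $m$ replaces the split at $m^+$ by a wire to one branch and a weakening on the other. It creates no cycle, and its only effect on entry-to-exit paths is to delete some that start at $m^+$. Dually, a choice by $l$ only deletes paths that end at $l^-$.

Let $K'$ be the circuit just before the communication. By Lemma 4 and the preceding paragraph, $K'$ has no cycle and has the same path counts as $K$, except that paths from $m^+$ or to $l^-$ may have been lost. Since $K'$ contains a wire from $m^+$ to $l^-$, there was such a path in $K$. Hence the pair is dual, which proves (a).

*The result of the transition.* Let $a_k$ and $b_k$, for $k=1,2,3$, be the object occurrences of the two solos. The communication removes the wire from $m^+$ to $l^-$. The two prefixes then cancel, leaving six new wires

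$$a_k^-\to b_k^+,\qquad b_k^-\to a_k^+ .$$

Count these wires and the caps of the two solos as part of the circuit. Then $t\sim N(H,L)$, where $L$ is a circuit on the surviving occurrences. By Lemma 4, it remains to show that $L$ is exact for $H$.

A cap lies on no cycle and on no entry-to-exit path. So every such path or cycle of $L$ consists of paths of $K'$, between occurrences other than $l$ and $m$, joined by new wires. Regard $a_k$ and $b_k$ as the two ends of the $k$-th edge of the identification graph. Then:

- a new wire crosses an edge;
- a path of $K'$ stays at one name and moves to a *different* occurrence of it, and each such move is made by exactly one path.

Call a walk *non-backtracking* if it never leaves a vertex through the edge end by which it has just arrived. The paths of $L$ from $p^+$ to $q^-$ are thus in bijection with the non-backtracking walks from the name of $p$ to the name of $q$, the empty walk being excluded when $p=q$. A cycle of $L$ would use a new wire, so it would give a nonempty closed non-backtracking walk.

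In a forest, two vertices are joined by exactly one non-backtracking walk if they lie in the same component, and by none otherwise. From a vertex to itself, this walk is the empty one. Two surviving occurrences have the same name in $H$ exactly when their names in $G$ lie in the same component. So $L$ is exact for $H$. ∎

**Proof of Theorem A, part 3.** Let $G$ be acyclic, and let $s\sim s_0$ with $s_0$ a translation of $G$. Every dual pair of $G$ is an acyclic redex, and its reduct is an acyclic diagram.

If $G\xrightarrow{l\bar m}H$, Proposition 5 gives $s_0\xrightarrow{l\bar m}t_0$ with $H\mathrel{\mathcal R}t_0$. Lemma 3(a) gives $s\xrightarrow{l\bar m}t$ with $t\sim t_0$, so $H\mathrel{\mathcal R}t$.

If $s\xrightarrow{l\bar m}t$, Lemma 3(a) gives $s_0\xrightarrow{l\bar m}t_0$ with $t_0\sim t$. Proposition 5 gives $G\xrightarrow{l\bar m}H$ with $H\mathrel{\mathcal R}t_0$, so $H\mathrel{\mathcal R}t$. ∎

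This completes the proof of Theorem A.

## 5. A by-product: dropping acyclicity

The forest hypothesis was needed only to return to a standard circuit. The transitions themselves depend only on which paths exist.

Call a circuit *faithful* if, for distinct occurrences $p$ and $q$, there is a path from $p^+$ to $q^-$ exactly when $p$ and $q$ have the same name. Cycles and multiple paths are allowed. Standard circuits are faithful.

**Theorem B.** *The relation "$s\sim N(G,K)$ for some faithful $K$" is a strong bisimulation between all diagrams without free names and nets.*

Some restriction on free names is unavoidable. The translation forgets which names are free, whereas free names can block a reduction of solos.

*Proof.* Without free names, every dual pair is a redex. We repeat the three parts of the proof of Proposition 5 with $K$ faithful.

Given a dual pair, take a path from $m^+$ to $l^-$ that visits no cell twice. Whenever a merge is immediately followed by a split on this path, apply (B). The resulting path has a split followed by a merge at that place, and still visits no cell twice. After finitely many steps all its splits precede all its merges, and the transition is obtained as before.

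The analysis of an arbitrary transition is unchanged, with existence of paths in place of path counts and with no claim about cycles. It shows that the pair is dual and that $t\sim N(H,L)$, where $H$ is the reduct.

Finally, let $p\ne q$ be surviving occurrences. A path of $L$ from $p^+$ to $q^-$ projects to a walk between their names in the identification graph. Conversely, a shortest such walk is non-backtracking, so it lifts to a path of $L$. Thus $L$ is faithful for $H$. Lemma 3(a) concludes as before. ∎
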